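\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\rbar}{\bar{r}}
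\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Dst}{D_{\mathrm{st}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Potential automorphy from a unipotent cusp]{Potential automorphy for certain Galois representations to $\GL_{2n}$, from a unipotent cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass{11R39 (primary), 11F80 (secondary)}
\keywords{Galois representation, potential automorphy, hypergeometric sheaf, tangential base point}

\begin{abstract}
We give a short proof, with explicit constants, of Barnet-Lamb's potential automorphy theorem for conjugate self dual Galois representations of even dimension. The Dwork hypersurfaces are replaced by a convolution of Kummer sheaves. Its determinant, its polarization, and the Hodge--Tate numbers and ordinarity of the fibres we use are all obtained from one boundary point with unipotent monodromy.
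\end{abstract}
\maketitle

\section{Introduction}

\subsection{} This paper gives a simpler proof of the main theorem of \cite{bl}. Two definitions are needed to state it.

Throughout, $n$ is a positive even integer, CM fields are imaginary, and $F^+$ is the maximal totally real subfield of a CM field $F$. We fix $\Qbar\subset\C$ and write $c$ for complex conjugation. For each prime $p$ we fix an isomorphism $\iota_p:\Qbar_p\to\C$. The $p$-adic cyclotomic character is $\eps$, and its Hodge--Tate number is $-1$.

\begin{definition}
Let $F$ be a CM field. A \emph{polarization} of $r:G_F\to\GL_n(\Z_p)$ is a perfect pairing on $\Z_p^n$ such that
$$\langle r(\sigma)x,\,r(c\sigma c)y\rangle=\eps^{1-n}(\sigma)\langle x,y\rangle .$$
It has \emph{sign $+1$} if it is symmetric. Its \emph{determinant} is that of its Gram matrix, modulo squares. The same terms apply to the reduction $\rbar$.
\end{definition}

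A regular algebraic, conjugate self dual, cuspidal (RACSDC) automorphic representation $\pi$ of $\GL_n(\A_F)$ has a semisimple $p$-adic Galois representation $r_p(\pi)$ attached to it by means of $\iota_p$ \cite[Theorem 2.1.1]{blggt}. The two match under the local Langlands correspondence at every finite place \cite{car1,car2}. Our argument needs this only away from $p$ and up to semisimplification.

\begin{definition}
We call $r$ \emph{automorphic of weight $0$} if $r\cong r_p(\pi)$, where $\pi$ is RACSDC and has the infinitesimal character of the trivial representation. It has \emph{type $\{\Sp_n(1)\}_{\{w\}}$} if moreover $\pi_w$ is an unramified twist of the Steinberg representation.
\end{definition}

Here is \cite[Theorem 1.1.3]{bl}, with its hypotheses numbered as they are there.

\begin{theorem}\label{main}
Let $N\geq n+5$ be odd. There are a constant $C(n,N)$ and a quadratic extension $F^*(n,N)$ of $\Q(\mu_N)$ for which the following holds. In fact one can take $C(n,N)=n$ and $F^*(n,N)=\Q(\mu_{4N})$.

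Let $F\supset\mu_N$ be a CM field. Let $l>C(n,N)$ be a prime which is $1$ mod $N$, unramified in $F$ and split in $F^*(n,N)$. Let $v_q$ be a prime of $F$ over a rational prime $q\nmid Nl$, and let $\cL$ be a finite set of primes of $F$ not dividing $lq$. Let $r:G_F\to\GL_n(\Z_l)$ be a continuous representation such that:
\begin{enumerate}
\item $r$ is unramified almost everywhere;
\item $r^c\cong r^\vee\eps^{1-n}$;
\item this duality has sign $+1$;
\item $r$ is crystalline above $l$, with Hodge--Tate numbers $0,1,\dots,n-1$;
\item $r$ is unramified on $\cL$;
\item at $v_q$, both $\rbar$ and the semisimplification of $r|_{G_{F_{v_q}}}$ are unramified, and the latter has Frobenius eigenvalues $\#k(v_q)^i$ for $0\leq i<n$;
\item $\det\rbar=\bar\eps^{\,n(1-n)/2}$;
\item $\rbar|_{G_{F(\zeta_l)}}$ is big in the sense of \cite{cht};
\item $\zeta_l\notin\Fbar^{\ker\ad\rbar}$;
\item $\rbar|_{I_w}\cong1\oplus\bar\eps^{-1}\oplus\dots\oplus\bar\eps^{1-n}$ for all $w|l$;
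\item $\rbar$ has a polarization of square determinant.
\end{enumerate}
Then there are a CM extension $F'/F$, linearly disjoint from $\Fbar^{\ker\rbar}$ and unramified on $\cL$ and above $l$, and a prime $w_q|v_q$ of $F'$, such that $r|_{G_{F'}}$ is automorphic of weight $0$ and type $\{\Sp_n(1)\}_{\{w_q\}}$.

If $F$ is Galois over a CM subfield $F_0$, then $F'$ can be taken Galois over $F_0$. More generally, this is so whenever the normal closure of $F/F_0$, as an extension of $F$, is linearly disjoint from $\Fbar^{\ker\rbar}$ and unramified on $\cL$.\footnote{This proviso is not written in \cite[Theorem 1.1.3]{bl}, although the restatement \cite[Theorem 5.1.1]{bl} refers to a Galois extension. It is necessary, because $F'$ has to contain the normal closure.}
\end{theorem}

We shall prove a little more (Theorem \ref{strong}). Conditions (5) and (9) play no part, and (8) can be weakened to absolute irreducibility of $\rbar$. Any finite set of primes can be made to split completely in $F'/F$.

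There are two established routes to such a theorem. Barnet-Lamb, extending \cite{hsbt}, uses a piece of the cohomology of the Dwork hypersurfaces with monodromy $\SL_n$. The later route \cite{blght,blggt} leads to far more general results. It twists $r$ by a Hecke character, induces to a symplectic representation of dimension $2n$ over $F^+$, realizes that in the Dwork family, and finally undoes the induction. Both routes depend on the Hodge numbers of the hypersurfaces, on their Fermat fibre, and on Katz's comparison of their cohomology with hypergeometric sheaves \cite{k}. The savings in the present proof are these.
\begin{itemize}
\item The Dwork hypersurfaces do not appear. We start from a hypergeometric sheaf, and prove what we need about it by counting Euler characteristics.
\item Its determinant is visible at the cusp, which removes the Gauss sum calculations of \cite[\S\S3.1--3.2]{bl}. Its polarization is given by a one-line formula.
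\item No Hodge number is computed, and no crystalline cohomology is used. The representation at the cusp is visibly ordinary, and nearby fibres are ordinary by continuity.
\item We compare $r$ itself with the family, in dimension $n$. There is no auxiliary twist and no induction to undo.
\end{itemize}
Two substantial inputs are not used in \cite{bl}. One is the ordinary automorphy lifting theorem of Geraghty and Thorne, which replaces Taylor's lifting theorem as it does in \cite{blggt}. The other is the theorem of Berger and Colmez on families of de Rham representations. The argument quotes no potential automorphy theorem and no result of \cite{bl}.

Much is borrowed. The switch between two primes through Moret-Bailly's theorem, and the induced seed representation, come from \cite{t,hsbt}. The use of monodromy $\SL_n$, and the descent of the moduli space to $F^+$, come from \cite{bl}. The sheaf is Katz's \cite{k-book,k}, and our treatment of its cusp imitates Deligne's treatment of Kloosterman sheaves \cite[\S7]{d-st}. The irreducibility argument is that of \cite{bh}, and transvections are used as in \cite{ghk}. Obtaining ordinarity at $l$ from Steinberg components is a device of \cite[\S3.1]{blggt}. Splitting prescribed primes by Weil restriction and soluble descent follows \cite{sn}. Ordinary fibres of the Dwork family have been found by log geometry \cite{q} and by a theorem of Drinfeld and Kedlaya \cite{bcgnt}. What appears to be new is the continuity argument for ordinarity, and the observation that the cusp alone supplies every local condition.

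\subsection{Polarizations in coordinates}\label{coords}
From here on $N$ is any integer greater than $n$, and $E=\Q(\mu_N)$. The letter $p$ denotes a prime with $p\equiv1$ mod $4N$. Thus $p>2n+2$, the ring $\Z_p$ contains $\mu_N$, and $-1$ is a square in $\Z_p$.

A perfect symmetric pairing over $\Z_p$ or $\F_p$ is determined by its rank and determinant. Write $g^*$ for the inverse transpose of a matrix $g$. Taking an orthonormal basis, we see that $r$ has a symmetric polarization of square determinant exactly when, in some basis,
\begin{equation}\label{star}
r(c\sigma c)=\eps^{1-n}(\sigma)\,r(\sigma)^*\qquad\text{for all }\sigma.
\end{equation}

\begin{definition}
Let $F\supset E$ be a CM field in which $p$ is unramified. We call $r:G_F\to\GL_n(\Z_p)$ \emph{suitable} if:
\begin{enumerate}
\item[(A)] $r$ is unramified almost everywhere and $\rbar$ is absolutely irreducible;
\item[(B)] $r$ satisfies \eqref{star} in some basis, and $\det\rbar=\bar\eps^{\,n(1-n)/2}$;
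\item[(C)] at each $w|p$, $r$ is crystalline with Hodge--Tate numbers $0,\dots,n-1$, and $\rbar|_{I_w}\cong\bigoplus_{i=0}^{n-1}\bar\eps^{-i}$.
\end{enumerate}
\end{definition}

\subsection{The strategy}
Let $r$ be a suitable $l$-adic representation.
\begin{enumerate}
\item In section \ref{sec:geom} we build a compatible family of representations $\rho_{p,t}$ on $\Pj^1-\{0,1,\infty\}$. Its monodromy at $0$ is a single unipotent Jordan block. This forces the Galois representation at that cusp to be triangular, with diagonal $1,\eps^{-1},\dots,\eps^{1-n}$.
\item In section \ref{sec:real} we find a fibre, over an extension field, whose reductions at two primes $l$ and $l'$ are prescribed. We take it close to the cusp at the places above $l$ and $l'$.
\item In section \ref{sec:seed} we construct a suitable $l'$-adic representation $r'$ which is induced from a character, and is therefore automorphic.
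\item In section \ref{sec:final} automorphy passes from $r'$ to $\rho_{l',t}$, then to $\rho_{l,t}$, and then to $r$.
\end{enumerate}

\section{Geometry}\label{sec:geom}

\subsection{A convolution of Kummer sheaves}
Put $T=\Pj^1-\{0,1,\infty\}$, $R=\Z[\mu_N,1/Np]$, and
$$(a_1,\dots,a_n)=(1,\dots,1,1-n).$$
The $a_i$ have sum zero, and none is divisible by $N$. Let $\cK_i$ be the rank one $\Q_p$-sheaf on $T_R$ given by the $\mu_N$-torsor $z^N=(1-x)^{a_i}$ and the character $\iota_p^{-1}:\mu_N\to\Q_p^\times$. We extend it by zero to $\G_m$. Its monodromy around $1$ is $\zeta^{a_i}$, for a primitive $N$th root of unity $\zeta\in\Z_p$ independent of $i$.

The torsor extends over $x=0$ and has a rational point there. A nontrivial Kummer sheaf on $\A^1-\{1\}$ has no compactly supported cohomology. Removing the point $0$ therefore gives $R\Gamma_c(\G_{m,\Qbar},\cK_i)=\Q_p[-1]$, with trivial action of $G_E$.

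Let $m:\G_m\times\G_m\to\G_m$ be multiplication, and define
$$\cH_1=\cK_1,\qquad \cH_{j+1}=Rm_!(\cH_j\boxtimes\cK_{j+1})[1].$$
The K\"unneth formula gives
\begin{equation}\label{kunneth}
R\Gamma_c(\G_{m,\Qbar},\cH_j)=\Q_p[-1],\quad\text{with trivial action of }G_E.
\end{equation}
Let $\gamma_0$ and $\gamma_1$ be the positively oriented circles through $1/2$ with centres $0$ and $1$. They generate $\pi_1(T(\C))$. The next result is due to Katz (\cite[\S8.4]{k-book}, \cite[\S4]{k}); we include a proof.

\begin{proposition}\label{sheaf}
The complex $\cH_j$ is a sheaf. It is lisse of rank $j$ on $T_R$, and its restriction to the section $1$ is lisse. Over $\C$ it has no nonzero section of finite support. On its general stalk $\gamma_0$ is unipotent, $\gamma_0\gamma_1$ has eigenvalues $\zeta^{a_1},\dots,\zeta^{a_j}$, and $\gamma_1-1$ has rank at most one.
\end{proposition}

\begin{proof}
The case $j=1$ is clear. Assume the result for $\cF=\cH_j$, and put $\cG=\cK_{j+1}$. The stalk of $\cH_{j+1}$ at $t$ is $R\Gamma_c(\G_m,\cF(x)\otimes\cG(t/x))[1]$.

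For $t$ in $T_R$ the sections $x=0,1,t,\infty$ of $\Pj^1$ are disjoint. The coefficient sheaf, extended by zero, is lisse on each of them and on their complement. It is tame because the base has generic characteristic zero. Hence the cohomology sheaves of $\cH_{j+1}$ are lisse on $T_R$ \cite[\S4.7]{k-se}. The same holds over the section $t=1$. We may check the rest over $\C$.

On each fibre $H^0_c$ vanishes, as the coefficient sheaf has no sections of finite support. So does $H^2_c$, as the monodromy at $x=0$ is a unipotent matrix times a scalar different from $1$. Thus $\cH_{j+1}$ is a sheaf, and by \eqref{kunneth} it has no sections of finite support.

Fix $0<\delta<1$. Over the circle $|t|=\delta^2$, cut the space $xy=t$ into the open part $|x|>\delta$ and the closed part $|y|\geq\delta$. On the first part $|y|<\delta$. There $\cG(y)\otimes\Qbar_p$ is an iterated extension of sheaves $\cM(y)=\cM(t)\otimes\cM^{-1}(x)$, with one rank one local system $\cM$ on $\C^\times$ for each eigenvalue of $\cG$ at $0$. In the coordinates $(x,t)$ this part is a product. So, in the Grothendieck group of local systems on the circle, $\cM$ contributes
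$$\chi_c\bigl(\{|x|>\delta\},\,\cF\otimes\cM^{-1}\bigr)\cdot[\cM]$$
to $Rm_!$. An Euler characteristic is unchanged by a rank one twist, and by removing an annulus on which the sheaf is lisse. This one is therefore $-1$, by \eqref{kunneth}. The second part is treated in the same way, with $\cF$ and $\cG$ exchanged.

It follows that the eigenvalues of $\cH_{j+1}$ at $0$ are those of $\cF$ together with those of $\cG$. In particular its rank is $j+1$. Inverting the coordinates gives the same statement at $\infty$.

Finally, the stalk at $t=1$ has dimension $-j\,\chi_c(T(\C))=j$. It injects into the $\gamma_1$-invariants of the general stalk, since there are no sections supported at $1$. So $\gamma_1-1$ has rank at most one.
\end{proof}

\subsection{The cusp}
By the \emph{cusp} we mean Deligne's tangential base point $\overrightarrow{01}$ \cite[\S15]{d-pi1}. For a field $k$ of characteristic zero, the fibre at the cusp of a finite \'etale cover of $T_k$ is the set of its points over the Puiseux field $\bigcup_e\bar k((t^{1/e}))$. The group $G_k$ acts on the coefficients. This gives a splitting
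$$\Pi_k:=\pi_1(T_k,\overrightarrow{01})=\Delta\rtimes G_k .$$
The real interval $(0,1)$ identifies $\Delta$ with the free profinite group on $\gamma_0,\gamma_1$. An element of $G_k$ conjugates $\gamma_0$ to its power by the cyclotomic character, and $c\gamma_ic=\gamma_i^{-1}$ for $i=0,1$.

A stable lattice in the stalk of $\cH_n$ gives a representation $\rho=\rho_p:\Pi_E\to\GL_n(\Z_p)$. Write $\rho_0$ for its restriction to $G_E$. For a field $k\supset E$ and $t\in T(k)$, write $\rho_t$ for the representation of $G_k$ on the stalk at $t$.

\begin{lemma}\label{flag}
Let a Galois group act on $\Q_p^n$. Let $A$ be a unipotent matrix with one Jordan block, such that $\sigma A\sigma^{-1}=A^{\eps(\sigma)}$ for all $\sigma$. Then in some basis the action is upper triangular with diagonal $\psi,\psi\eps^{-1},\dots,\psi\eps^{1-n}$, where $\psi$ is the character on the line fixed by $A$.
\end{lemma}

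\begin{proof}
Put $\nu=\log A$, so that $\sigma\nu=\eps(\sigma)\nu\sigma$. The kernels of the powers of $\nu$ form a stable complete flag, and $\nu$ maps each graded piece isomorphically to the preceding one.
\end{proof}

\begin{proposition}\label{cusp}
The representation $\rho$ has the following properties.
\begin{enumerate}
\item Over $\Q_p$, $\rho_0$ is upper triangular with diagonal $1,\eps^{-1},\dots,\eps^{1-n}$.
\item $\det\rho=\eps^{n(1-n)/2}$.
\item In some $\Z_p$-basis, $\rho(c\gamma c)=\eps^{1-n}(\gamma)\rho(\gamma)^*$ for all $\gamma\in\Pi_E$.
\item $\bar\rho(\gamma_0)$ and $\bar\rho(\gamma_1)$ have order $p$ and generate $\SL_n(\F_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $A=\rho(\gamma_0)$ and $B=\rho(\gamma_1)$. By Proposition \ref{sheaf} both have determinant $1$, and $Bx=x+\phi(x)v$ for a vector $v$ and a linear form $\phi$ over $\Z_p$. Modulo $p$, the matrix $A$ is unipotent and $AB$ has no eigenvalue $1$. So $\bar B$ is nontrivial on every nonzero $\Delta$-subquotient of $\overline{\F}_p^n$. In particular $\bar v\neq0$ and $\bar\phi\neq0$. A stable subspace either lies in $\ker\bar\phi$ or contains $\bar v$, so $\bar B$ is trivial on it or on the quotient. Hence $\bar\rho|_\Delta$ is absolutely irreducible.

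The subspace $\F_p[\bar A]\bar v$ is stable, so it is everything. Thus $A$ has one Jordan block, and the vectors $e_i=(A-1)^iv$, for $0\leq i<n$, form a $\Z_p$-basis.

(1) By Lemma \ref{flag} it suffices to show that $G_E$ acts trivially on the line fixed by $A$. Let $j:\G_m\to\A^1$ be the inclusion. That line is the stalk at $0$ of $j_*\cH_n$, and so it is the quotient of $j_*\cH_n$ by $j_!\cH_n$. Now $H^0(\G_{m,\Qbar},\cH_n)=0$, because $\cH_n$ has neither $\Delta$-invariants nor sections of finite support. So the line injects into $H^1_c(\G_{m,\Qbar},\cH_n)$, and we apply \eqref{kunneth}.

(2) The determinant is trivial on $\Delta$, and (1) computes it on $G_E$.

(3) For polynomials $f$ and $g$ put
$$\langle f(A)v,\,g(A)v\rangle=\phi\bigl(f(A)g(A)v\bigr).$$
This is a symmetric pairing for which $A$ is self-adjoint. So is $B$, since $Bx=x+\langle v,x\rangle v$. The radical of the pairing mod $p$ is stable and proper, so the pairing is perfect. Further, $\langle e_i,e_j\rangle$ depends only on $i+j$ and vanishes for $i+j\geq n$. The Gram determinant is therefore $\pm\langle e_0,e_{n-1}\rangle^n$, which is a square.

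In an orthonormal basis $A$ and $B$ are symmetric matrices. The homomorphisms $\gamma\mapsto\rho(c\gamma c)$ and $\gamma\mapsto\rho(\gamma)^*$ then agree on $\gamma_0$ and $\gamma_1$, hence on the normal subgroup $\Delta$. By Schur's lemma the first is the twist of the second by a character $\mu$ of $\Pi_E/\Delta=G_E$. Restricting to $G_E$ and using (1), we get $\{\eps^{-i}\}_{0\leq i<n}=\{\mu\eps^i\}_{0\leq i<n}$. As $\eps$ has infinite order, $\mu=\eps^{1-n}$.

(4) Both $\bar A$ and the transvection $\bar B$ have order $p$, because $p>n$. Let $H$ be the group they generate, and $H_0$ the normal closure of $\bar B$ in $H$. Then $H/H_0$ has order $1$ or $p$. By Clifford's theorem it permutes the $H_0$-isotypic components of $\F_p^n$ transitively, so there is only one component. Its multiplicity is one, since $\bar B-1$ has rank one. Thus $H_0$ is irreducible.

By McLaughlin's theorem \cite{mcl}, for $p$ odd an irreducible subgroup of $\SL_n(\F_p)$ generated by transvections is $\SL_n(\F_p)$ or the full symplectic group of some form. In the second case $\bar A$ normalizes that group and has order $p$, so it too preserves the form. Then $\zeta$ and $\zeta^{-1}$ have the same multiplicity as eigenvalues of $\bar A\bar B$. The first multiplicity is at least $n-1$ and the second is at most $1$. So $n=2$, and $\Sp_2=\SL_2$.
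\end{proof}

We always use a basis as in (3). We say that a $p$-adic representation has \emph{Steinberg shape} at a place $w\nmid p$ if its local semisimplification there is an unramified twist of $\bigoplus_{i=0}^{n-1}\eps^{-i}$.

\begin{corollary}\label{fibres}
Let $k\supset E$ be a number field and let $t\in T(k)$.
\begin{enumerate}
\item At almost all places $w$, $\rho_t$ is unramified and $\iota_p\tr\rho_t(\Frob_w)$ is a number independent of $p$. Above $p$, $\rho_t$ is de Rham with Hodge--Tate numbers in $[0,n-1]$.
\item If $k$ is CM and $t\in k^+$, then $\rho_t$ has a symmetric polarization.
\item If $w\nmid Np$ and $w(t)>0$, then $\rho_t$ has Steinberg shape at $w$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By proper base change, $\rho_t\otimes\Q_p$ is a $\mu_N$-eigenspace in $H^{n-1}_c$ of the smooth variety
$$\textstyle x_1\cdots x_n=t,\qquad z^N=\prod_i(1-x_i)^{a_i}\qquad(x_i\in T)$$
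of dimension $n-1$. The same eigenspace vanishes in all other degrees. The first assertion follows from the Lefschetz trace formula. The second holds for the compactly supported cohomology of any variety of dimension $n-1$ \cite{kis}.

(2) The point $t$ gives a section $G_{k^+}\to\Pi_{k^+}$. It sends $c$ to an involution $\eta c$ with $\eta\in\Delta$. Since $c\eta c=\eta^{-1}$, Proposition \ref{cusp}(3) shows that $\rho(\eta)$ is symmetric. It also gives
$$\rho_t(c\sigma c)=\eps^{1-n}(\sigma)\,\rho(\eta)\rho_t(\sigma)^*\rho(\eta)^{-1}.$$
So $\rho(\eta)^{-1}$ is the Gram matrix of a symmetric polarization.

(3) Let $\cO$ be the completed strict henselization at $w$. Over its fraction field, the point $t$ factors through $\Spec\cO[[x]][1/x]\to T_R$. By Abhyankar's lemma \cite[XIII, \S5]{sga1}, the connected finite \'etale covers of $\Spec\cO[[x]][1/x]$ are obtained by taking roots of $x$ of order prime to $w$. So, up to conjugation, $\sigma\in I_w$ acts by $\rho(\gamma_0)^{w(t)\tau(\sigma)}$, where $\tau:I_w\to\Z_p$ is the tame character. Apply Lemma \ref{flag} to the decomposition group and the matrix $\rho(\gamma_0)^{w(t)}$. The character $\psi$ is unramified because inertia acts unipotently.
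\end{proof}

\section{Realizing residual representations near the cusp}\label{sec:real}

\subsection{Ordinary representations}
Let $k/\Q_p$ be finite. We call an $n$-dimensional representation $V$ of $G_k$ over $\Q_p$ \emph{ordinary} if it is upper triangular in some basis, with diagonal $1,\eps^{-1},\dots,\eps^{1-n}$ on an open subgroup of inertia. If $V$ is de Rham, its \emph{slopes} are those of the Frobenius $\varphi$ on $\Dst(V)$, formed over a finite Galois extension $k'/k$ where $V$ is semistable. Thus $\eps^{-1}$ has slope $1$. The next two lemmas are standard; compare \cite{pr,ger}.

\begin{lemma}\label{slopes}
A de Rham representation $V$ is ordinary if and only if its Hodge--Tate numbers and its slopes are both $0,1,\dots,n-1$.
\end{lemma}

\begin{proof}
Necessity follows from the exactness of $\Dst$. Conversely, let $D_j$ be the part of $\Dst(V)$ with slopes less than $j$. It is stable under $\varphi$, the monodromy operator and the Galois group of $k'/k$. Its Hodge degree is at least $0+1+\dots+(j-1)$, which is its Newton degree. Weak admissibility of $\Dst(V)$ forces equality, so $D_j$ comes from a subrepresentation $V_j$. The quotient $V_{j+1}/V_j$ is a de Rham character with Hodge--Tate number $j$. It therefore equals $\eps^{-j}$ on an open subgroup of inertia.
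\end{proof}

\begin{lemma}\label{suitable}
If $r:G_F\to\GL_n(\Z_p)$ is suitable, then $r$ is ordinary at every $w|p$, and $\rbar|_{G_{F(\zeta_p)}}$ is absolutely irreducible.
\end{lemma}

\begin{proof}
The Hodge--Tate numbers lie in $[0,p-2]$, so Fontaine--Laffaille theory \cite{fl} attaches to $r|_{I_w}$ a strongly divisible lattice $\Lambda$ over $W(\overline{\F}_p)$. The Fontaine--Laffaille functor is fully faithful in this range. By (C), $\Lambda/p\Lambda$ is therefore the direct sum of the modules attached to the $\bar\eps^{-i}$. Lifting their generators gives a basis $f_0,\dots,f_{n-1}$ of $\Lambda$ with
$$f_i\in\Fil^i\Lambda,\qquad \varphi f_i\equiv p^if_i\pmod{p^{i+1}\Lambda}.$$
For each $j$, the operator $p^{-j(j-1)/2}\wedge^j\varphi$ preserves $\wedge^j\Lambda$ and fixes $f_0\wedge\dots\wedge f_{j-1}$ modulo $p$. So the sum of the $j$ smallest slopes is $j(j-1)/2$, and Lemma \ref{slopes} applies.

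The restriction $\rbar|_{G_{F(\zeta_p)}}$ is semisimple, and its space of endomorphisms is $\bigoplus_j\Hom_{G_F}(\rbar,\rbar\otimes\bar\eps^j)$, with $j$ running over $\Z/(p-1)$. If the $j$th term is nonzero then $\rbar\cong\rbar\otimes\bar\eps^j$. By (C), translation by $j$ then preserves the proper interval $\{0,\dots,n-1\}$ of $\Z/(p-1)$, so $j=0$. Hence all endomorphisms are scalar.
\end{proof}

We shall use the following theorem, from \cite[\S\S5--6]{bc}; see in particular Th\'eor\`emes 5.1.4 and 6.3.2 there, and also \cite[\S1]{bel}.

\begin{theorem}[Berger--Colmez]\label{bergercolmez}
Let $\cA$ be a reduced affinoid algebra over $\Q_p$, and let $G_k\to\GL_n(\cA^\circ)$ be continuous. The points at which this representation is de Rham, with Hodge--Tate numbers in a given finite interval, form a Zariski closed set.

If this set is everything, then the Hodge--Tate numbers are locally constant, and all the points become semistable over a single finite extension $k'/k$. Moreover $\Dst$, formed over $k'$, is locally free of rank $n$ over $\cA\otimes k'_0$ and commutes with specialization. Here $k_0'$ is the maximal absolutely unramified subfield of $k'$.
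\end{theorem}

\begin{lemma}\label{open}
Let $s:G_k\to\GL_n(\Z_p)$ be ordinary. There is an integer $m\geq1$ with the following property. If $s':G_k\to\GL_n(\Z_p)$ is congruent to $s$ mod $p^m$, and is de Rham with Hodge--Tate numbers in $[0,n-1]$, then $s'$ is ordinary.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample $s_m$ for each $m$. Present the universal lifting ring of $\bar s$ as a quotient of $\Z_p[[x_1,\dots,x_d]]$. The $s_m$ are $\Q_p$-points of the affinoid $\{|x_i|\leq|p|\}$ in its generic fibre, and they converge to $s$. Let $Z$ be the reduced closed subspace of points which are de Rham with Hodge--Tate numbers in $[0,n-1]$. It contains the $s_m$, hence also $s$.

Apply the second part of Theorem \ref{bergercolmez} to $Z$. For large $m$, the representations $s_m$ and $s$ have the same Hodge--Tate numbers. Also, the characteristic polynomial of the linear operator $\varphi^{[k_0':\Q_p]}$ at $s_m$ tends to the one at $s$, which has nonzero constant term. So for large $m$ they have the same slopes. By Lemma \ref{slopes}, $s_m$ is then ordinary, a contradiction.
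\end{proof}

\subsection{A twisted cover}
All our local points will come from one remark.

\begin{lemma}\label{near}
Let $k$ be a local field of characteristic zero, possibly archimedean, and let $Y\to T_k$ be finite \'etale. If $G_k$ fixes a point in the fibre of $Y$ at the cusp, then $Y(k)$ has points with $|t|$ arbitrarily small.
\end{lemma}

\begin{proof}
A fixed point has coordinates in $k((t^{1/e}))$ for some $e$. These series are algebraic over $k(t)$, so they converge in a punctured neighbourhood of $0$. Substitute a small nonzero element of $k$ for $t^{1/e}$.
\end{proof}

We also need two general results. In both, $D/\Q$ is a finite Galois extension and $\Sigma$ is a finite set of places of $\Q$.
\begin{itemize}
\item[(SE)] There is a soluble Galois extension of $\Q$, linearly disjoint from $D$, whose completions above $\Sigma$ are any prescribed finite Galois extensions \cite[Lemma 4.1.2]{cht}.
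\item[(MB)] Let $Z/\Q$ be a smooth geometrically connected variety, and let $\Omega_v\subset Z(\Q_v)$ be nonempty and open for $v\in\Sigma$. There are a finite Galois extension $K/\Q$, linearly disjoint from $D$ and totally split on $\Sigma$, and a point of $Z(K)$ which lies in $\Omega_v$ under every embedding $K\to\Q_v$ with $v\in\Sigma$ (\cite{mb}; see \cite[Proposition 2.1]{hsbt}).
\end{itemize}

\begin{proposition}\label{realize}
Let $l\neq l'$ be primes which are $1$ mod $4N$. Let $r$ and $r'$ be suitable representations of $G_F$ over $\Z_l$ and $\Z_{l'}$. Let $S$ be a finite set of rational primes, and let $D\supset F$ be a finite Galois extension of $\Q$.

There are totally real Galois extensions $K$ and $L$ of $\Q$ such that $K$ is totally split on $S$, $L$ is soluble, and $KL$ is linearly disjoint from $D$. They can be chosen together with a point $t\in T(F^+KL)$ so that, over $F''=FKL$:
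\begin{enumerate}
\item $\bar\rho_{l,t}\cong\rbar|_{G_{F''}}$ and $\bar\rho_{l',t}\cong\rbar'|_{G_{F''}}$;
\item $w(t)>0$ for every $w|l$;
\item $\rho_{l',t}$ is ordinary at every $w|l'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $l,l'\in S$. Choose bases in which $r$ and $r'$ satisfy \eqref{star}. Regard $\alpha=(\rbar,\rbar')$ and $\beta=(\bar\rho_l,\bar\rho_{l'})$ as homomorphisms $\Pi_F\to\GL_n(\Z/ll')$. By (B) and Proposition \ref{cusp}, they have the same determinant and both satisfy \eqref{star}. Hence the formulas
$$\gamma\cdot g=\alpha(\gamma)\,g\,\beta(\gamma)^{-1},\qquad c\cdot g=g^*$$
define an action of $\Pi_{F^+}=\Pi_F\rtimes\{1,c\}$ on the set $\SL_n(\Z/ll')$. Let $X\to T_{F^+}$ be the corresponding finite \'etale cover. A point of $X$ above $t$, defined over an extension of $F$, gives isomorphisms as in (1) over that extension.

By Proposition \ref{cusp}(4), the $l'$th powers of $\beta(\gamma_0)$ and $\beta(\gamma_1)$ generate the factor $\SL_n(\F_l)$, and their $l$th powers generate the factor $\SL_n(\F_{l'})$. So $\Delta$ acts transitively, and $X$ is geometrically connected.

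Let $F_1\supset F$ be a finite Galois extension of $\Q$ such that $G_{F_1}$ acts trivially on the fibre of $X$ at the cusp. By (SE) there is a totally real soluble Galois extension $L/\Q$, linearly disjoint from $D$, each of whose completions above $S$ contains a copy of $F_1$. For each place $w$ of $F^+L$ above $S\cup\{\infty\}$, with completion $k$, we now choose a nonempty open set $\Omega_w\subset X(k)$.

\emph{Real places.} Take $\Omega_w=X(k)$. A complex conjugation at $w$ has the form $\sigma c$, with $\sigma\in G_F$, $\eps(\sigma)=1$ and $c\sigma c=\sigma^{-1}$. So $\alpha(\sigma)$ and $\beta(\sigma)$ have determinant $1$, and by \eqref{star} they are symmetric. Hence $\alpha(\sigma)=g\beta(\sigma)g^{\mathsf T}$ for some $g\in\GL_n(\Z/ll')$. Each of the two components of $g$ has determinant $\pm1$. Composing with a reflection where necessary, we may assume $\det g=1$. The equation then says that $\sigma c$ fixes $g$, and $\Omega_w$ is nonempty by Lemma \ref{near}.

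\emph{Finite places not above $l'$.} Let $\Omega_w$ be the set of points with $w(t)>0$. It is nonempty by Lemma \ref{near} and the choice of $L$.

\emph{Places above $l'$.} Choose an $F^+$-embedding $F\to k$. By Proposition \ref{cusp}(1), $s=\rho_{l',0}|_{G_k}$ is ordinary. Take $m$ as in Lemma \ref{open}. Let $Y\to T_k$ be the cover with fibre $\GL_n(\Z/l'^m)$ and action $\gamma\cdot h=s(\gamma)h\rho_{l'}(\gamma)^{-1}$, where $s$ is inflated to $\Pi_k$. The subgroup $G_k$ fixes $h=1$, so $X\times_TY$ has a $k$-point by Lemma \ref{near}. Let $\Omega_w$ be the image of $(X\times_TY)(k)$ in $X(k)$. It is open because the projection is \'etale. For a point of $\Omega_w$ above $t$, a conjugate of $\rho_{l',t}$ is congruent to $s$ mod $l'^m$.

The Weil restriction $Z=\Res_{F^+L/\Q}X_{F^+L}$ is smooth and geometrically connected. Apply (MB) to it with $\Sigma=S\cup\{\infty\}$, with $\Omega_v=\prod_{w|v}\Omega_w$, and with $DL$ in place of $D$. We obtain a field $K$ as in the statement, and a point of $Z(K)=X(F^+KL)$. Let $t$ be its image in $T$.

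Since $K$ is totally split on $S$, the completions of $F^+KL$ above $S$ are the fields $k$ considered above, and our point lies in the corresponding sets $\Omega_w$. Thus (1) and (2) hold. By Lemma \ref{open} and Corollary \ref{fibres}(1), $\rho_{l',t}$ is ordinary at one place in each conjugate pair of places of $F''$ above $l'$. If $V$ is ordinary then so is $V^\vee\otimes\eps^{1-n}$. So Corollary \ref{fibres}(2) gives ordinarity at the other place, which proves (3).
\end{proof}

\section{A seed representation}\label{sec:seed}

\subsection{} Our source of automorphy is a single Hecke character. We choose it first and the prime $l'$ afterwards.

\begin{proposition}\label{seed}
Let $F\supset E$ be a CM field. There is a CM field $M$ such that, for infinitely many primes $l'\equiv1$ mod $4N$, there is a suitable $r':G_F\to\GL_n(\Z_{l'})$ with the following property. For every CM field $F''\supset F$ with $F''\cap M=\Q$, we have $r'|_{G_{F''}}\cong r_{l'}(\pi')$ for some RACSDC representation $\pi'$ of weight $0$ which is unramified above $l'$.
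\end{proposition}

\begin{proof}
Choose a prime $b\equiv n+1$ mod $2n$ which is unramified in $F$. Let $M$ be the subfield of $\Q(\mu_b)$ of degree $n$. It is cyclic over $\Q$ and meets $F$ in $\Q$. It is CM because $(b-1)/n$ is odd.

In the id\`ele class group of $M$, consider the closed subgroup of id\`ele classes of $M^+$, and the product $U$ of the $n/2$ unit circles at infinity. They meet in $\{\pm1\}^{n/2}$. On this intersection the quadratic character of $M/M^+$ agrees with the character $\prod_{j=1}^{n/2}z_j^{2j-1}$ of $U$. By Pontryagin duality the two extend to a unitary Hecke character $\chi$ of $M$. It is trivial on norms to $M^+$, so $\chi\chi^c=1$.

The character $\chi\|\cdot\|^{(1-n)/2}$ is algebraic, with exponents $0,-1,\dots,1-n$ at the $n$ embeddings of $M$. Its values on finite id\`eles generate a number field. Let $l'$ be any prime which splits completely in that field and in $MF(\mu_{4N})$, and above which $\chi$ is unramified. The associated Galois character $\theta:G_M\to\Z_{l'}^\times$ satisfies $\theta\theta^c=\eps^{1-n}$. On the inertia groups at the $n$ primes above $l'$ it equals $1,\eps^{-1},\dots,\eps^{1-n}$ in some order.

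Put $r'=\Ind_{G_M}^{G_\Q}\theta$. Its restriction to $G_F$ satisfies (C). It satisfies (A) by Mackey's criterion, since the conjugates of $\bar\theta$ are distinct on an inertia group, which lies in $G_{MF}$.

For (B), the determinant of $\Ind_{G_M}^{G_{M^+}}\theta$ is $\eps^{1-n}$, since the two characters agree on $G_M$ and on $c$. Inducing further, we get a perfect alternating form $\omega$ on $r'$ with multiplier $\eps^{1-n}$. Hence $\det r'=\eps^{n(1-n)/2}$. The pairing $\omega(x,r'(c)y)$ is a polarization, and it is symmetric because $\eps^{1-n}(c)=-1$. Its determinant is $\pm1$ times the square of a Pfaffian, so it is a square.

Finally, let $\pi'$ be the automorphic induction of $\chi\circ\mathrm{N}_{MF''/M}$ along the cyclic extension $MF''/F''$ of degree $n$ \cite{ac,hen}. The conjugates of this character are distinct at infinity, so $\pi'$ is cuspidal. It is conjugate self dual because $\chi^c=\chi^{-1}$, and it has weight $0$ by the choice of $\chi|_U$. It is unramified above $l'$ by the choice of $l'$. Comparing unramified places gives $r_{l'}(\pi')\cong r'|_{G_{F''}}$.
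\end{proof}

\section{Assembling the proof}\label{sec:final}

\subsection{} We first restate the theorem with only the hypotheses that the argument uses.

\begin{theorem}\label{strong}
Let $N>n$, let $F\supset\mu_N$ be a CM field, and let $l\equiv1$ mod $4N$ be a prime unramified in $F$. Let $r:G_F\to\GL_n(\Z_l)$ be suitable. Let $S$ be a finite set of rational primes and $D$ a number field.

There is a totally real Galois extension $K/\Q$, totally split on $S$ and linearly disjoint from $D$, such that $r|_{G_{FK}}$ is automorphic of weight $0$. It has type $\{\Sp_n(1)\}_{\{w\}}$ at each place $w\nmid l$ where it has Steinberg shape.
\end{theorem}

Here is the lifting theorem that we need. It is a special case of \cite[Theorem 9.1]{th} combined with the appendix to that paper, and it builds on \cite{ger}; see also \cite[Theorem 2.4.1]{blggt}.

\begin{theorem}[Geraghty, Thorne]\label{lifting}
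Let $k$ be a CM field and let $p\geq2n+2$ be a prime with $\zeta_p\notin k$. Suppose that $s:G_k\to\GL_n(\Z_p)$ satisfies the following conditions.
\begin{enumerate}
\item $s$ is unramified almost everywhere and has a symmetric polarization.
\item $s$ is de Rham and ordinary at every place above $p$.
\item $\bar s|_{G_{k(\zeta_p)}}$ is absolutely irreducible.
\item $\bar s\cong\rbar_p(\pi)$ for an $\iota_p$-ordinary RACSDC representation $\pi$.
\end{enumerate}
Then $s$ is automorphic of weight $0$.
\end{theorem}

We also use three standard facts. In the first two, $\pi$ is RACSDC of weight $0$.
\begin{itemize}
\item[(F1)] If $r_p(\pi)$ has Steinberg shape at $w\nmid p$, then $\pi_w$ is an unramified twist of the Steinberg representation. Indeed, $\pi_w$ is generic and has the supercuspidal support of such a twist, and a generic representation is determined by its supercuspidal support \cite[\S9]{zel}.
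\item[(F2)] The representation $\pi$ is $\iota_p$-ordinary in each of two cases (\cite[\S5]{ger}; see \cite[\S2.1]{blggt}). In the first, $\pi$ is unramified and $r_p(\pi)$ is ordinary at every place above $p$. In the second, $\pi$ is an unramified twist of the Steinberg representation at every place above $p$.
\item[(F3)] Let $k'/k$ be a soluble Galois extension of CM fields, and let $s:G_k\to\GL_n(\Z_p)$ have a symmetric polarization. If $s|_{G_{k'}}$ is absolutely irreducible and automorphic of weight $0$, then $s$ is automorphic of weight $0$ \cite[Lemma 1.4]{blght}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{strong}]
\emph{Step 1.} Choose $M$, $l'\neq l$ and $r'$ by Proposition \ref{seed}. Enlarge $D$ so that it is Galois over $\Q$ and contains $M$, $\mu_{ll'}$ and the fields cut out by $\rbar$ and $\rbar'$.

\emph{Step 2.} Proposition \ref{realize} gives $K$, $L$, $t$ and the CM field $F''=FKL$. This field is linearly disjoint from $D$ over $F$. So it meets $M$ in $\Q$, and contains neither $\zeta_l$ nor $\zeta_{l'}$. For the same reason, and by Lemma \ref{suitable}, $\rbar$ and $\rbar'$ satisfy condition (3) of Theorem \ref{lifting} over $F''$.

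\emph{Step 3.} We apply Theorem \ref{lifting} to $\rho_{l',t}$ over $F''$. Conditions (1) and (2) follow from Corollary \ref{fibres} and Proposition \ref{realize}(3). The reduction of $\rho_{l',t}$ is $\rbar'|_{G_{F''}}\cong\rbar_{l'}(\pi')$. By Lemma \ref{suitable} and the first case of (F2), $\pi'$ is $\iota_{l'}$-ordinary. Hence $\rho_{l',t}\cong r_{l'}(\pi)$ for some RACSDC representation $\pi$ of weight $0$.

\emph{Step 4.} By Proposition \ref{realize}(2) and Corollary \ref{fibres}(3), $\rho_{l',t}$ has Steinberg shape at every place above $l$. By (F1) and the second case of (F2), $\pi$ is $\iota_l$-ordinary. By Corollary \ref{fibres}(1), $r_l(\pi)$ and $\rho_{l,t}$ have the same traces at almost all Frobenius elements. So $\rbar_l(\pi)\cong\bar\rho_{l,t}\cong\rbar|_{G_{F''}}$.

\emph{Step 5.} By Lemma \ref{suitable}, $r$ is ordinary above $l$. Theorem \ref{lifting} now shows that $r|_{G_{F''}}$ is automorphic of weight $0$. As $F''/FK$ is soluble, (F3) gives the same for $r|_{G_{FK}}$. The last assertion is (F1).
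\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $l$ splits in $\Q(\mu_{4N})$, it is $1$ mod $4N$. We check that $r$ is suitable. Conditions (4) and (10) are (C).

Bigness \cite[Definition 2.5.1]{cht} requires each irreducible submodule of $\ad\rbar$ to pair nontrivially, under the trace form, with an eigenprojector of some element of the image. The projector is a polynomial in that element. So the orthogonal complement of the span of the image is zero, and $\rbar$ is absolutely irreducible. With (1), this gives (A).

By (2) and (3), and because $\rbar$ is irreducible, $r$ has a symmetric polarization. By Schur's lemma its reduction is a scalar multiple of the polarization in (11). As $n$ is even, its determinant is a square. With (7), this gives (B).

Apply Theorem \ref{strong} with $D=\Fbar^{\ker\rbar}$, and with $S$ consisting of $l$ and the primes below $\cL$. The CM field $F'=FK$ is linearly disjoint from $D$ over $F$, and the primes in $\cL$ and above $l$ split completely in it. By (6), $r$ has Steinberg shape at $v_q$, hence at every prime $w_q$ of $F'$ above it. This proves the first assertion.

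For the second, let $\widetilde F$ be the normal closure of $F/F_0$. It is a CM field in which $l$ is unramified. By the disjointness hypothesis $r|_{G_{\widetilde F}}$ is still suitable. Apply Theorem \ref{strong} over $\widetilde F$, with the same $S$ and with $D\widetilde F$ in place of $D$. Then $F'=\widetilde FK$ has all the required properties and is Galois over $F_0$.
\end{proof}

\end{document}
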